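\documentclass{amsart}
\usepackage{amssymb}
\usepackage[vcentermath]{youngtab}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{problem}[prop]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\newcommand{\Des}{\mathrm{Des}}
\newcommand{\extDes}{\mathrm{Des_e}}
\newcommand{\ten}{10}
\newcommand{\eleven}{11}
\newcommand{\twelv}{12}

\begin{document}

\title[Staircase promotion by reflecting a growth diagram]{Promotion and evacuation on staircase tableaux by reflecting a growth diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $sc_k=(k,k-1,\ldots,1)$, and let $k^{k+1}$ be the rectangle with $k+1$ rows of length $k$. Pon and Wang embedded $SYT(sc_k)$ in $SYT(k^{k+1})$ and showed that the embedding commutes with promotion and evacuation. Their proof depends on the theorem of Edelman and Greene that $\binom{k+1}{2}$ promotions transpose a staircase tableau. We give a short proof from the definitions, by gluing a growth diagram to its mirror image. It uses no insertion algorithm, no Knuth or dual equivalence, and no uniqueness of rectification. The theorem of Edelman and Greene comes out as a corollary.
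\end{abstract}

\maketitle

\section{Introduction}

Let $SYT(\lambda)$ be the set of standard Young tableaux of shape $\lambda$. Sch\"utzenberger's promotion $\partial$ and evacuation $\epsilon$ are permutations of this set \cite{schutz}; see \cite{stanley} for a survey. A cyclic action exhibits \textbf{cyclic sieving}, in the sense of Reiner, Stanton and White \cite{rsw}, when its fixed points are counted by the values of a given polynomial at roots of unity. Rhoades \cite{rhoades} found such a polynomial for promotion on rectangular tableaux.

In search of a similar result for the staircase $sc_k$, Pon and Wang \cite{pw} defined an embedding $\iota:SYT(sc_k)\hookrightarrow SYT(k^{k+1})$ and proved that
$$\iota\circ\partial=\partial\circ\iota \qquad\text{and}\qquad \iota\circ\epsilon=\epsilon\circ\iota .$$
Their argument follows a promotion path from one half of the rectangle into the other. To locate the crossing they need the identity
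\begin{equation}\label{eq:EG}
\partial^{n}(S)=S^t \qquad\text{for } S\in SYT(sc_k),\quad n=\tbinom{k+1}{2},
\end{equation}
where $S^t$ is the transpose of $S$. Most of the difficulty lies in this identity. Edelman and Greene \cite{eg} obtained it from their insertion algorithm for reduced words, and Haiman \cite{haiman} from the theory of dual equivalence. This suggests the following problem.

\begin{problem}
Prove that $\iota$ preserves promotion and evacuation without using \eqref{eq:EG} or the theories behind it.
\end{problem}

We solve it in two moves. First, the growth diagram of a staircase tableau is an infinite strip of partitions, and gluing the strip to its mirror image gives a growth diagram of rectangular shape. The only thing to check is that a corner of the staircase is adjacent to the box below it. Second, a classical symmetry of rectangular growth diagrams identifies the result as the diagram of $\iota(S)$. We prove that symmetry as well, by one exchange argument, so no outside result is used. Promotion shifts the strip and evacuation reverses it, and the two identities follow together.

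This paper has four more sections. Section~\ref{sec:prelim} gives the definitions and proves the two classical facts that we need. Section~\ref{sec:embedding} contains the gluing, the proof of the main result (Theorem~\ref{thm:main}), and the deduction of \eqref{eq:EG}. The remaining sections are not needed for that proof: Section~\ref{sec:descent} recovers the theorem of Pon and Wang on descent vectors, and Section~\ref{sec:comments} discusses related work.

\section{Definitions and Preliminaries}\label{sec:prelim}

A partition is identified with its set of boxes, drawn in English notation, and $(i,j)$ is the box in row $i$ and column $j$. Two boxes are \textbf{adjacent} if they share an edge. Our conventions for $\partial$ and $\epsilon$ are those of \cite{pw}.

\subsection{Basic definitions}

An \textbf{increasing filling} of a shape places distinct integers in all of its boxes, or in all but one, so that the entries increase along rows and down columns. A \textbf{step} passes from one increasing filling to another by moving an entry into an adjacent empty box. The reverse of a step is a step.

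\begin{definition}
Let $T\in SYT(\lambda)$ and $m=|\lambda|$. To \textbf{slide}, erase the largest entry, and then keep moving the larger of the entries just north and just west of the empty box into it, for as long as there is such an entry. The \textbf{promotion} $\partial(T)$ is obtained by sliding once, writing $0$ in the vacated box, and adding $1$ to every entry.

The inverse $\partial^{-1}$ erases the smallest entry, slides the empty box southeast by always moving the smaller of its southern and eastern neighbors, writes $m+1$ in the vacated box, and subtracts $1$ from every entry. Each move of either slide is a step.
\end{definition}

\begin{definition}
Slide $m$ times in $T$, never refilling a vacated box. The \textbf{evacuation} $\epsilon(T)$ has the entry $s$ in the box vacated by the $s$-th slide.
\end{definition}

The entries that promotion inserts are smaller than the original ones, so they have no influence on how the original ones move. Hence, for $0\le s\le m$,
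\begin{equation}\label{eq:evac}
\text{the entries $1,\ldots,s$ fill the same set of boxes in $\epsilon(T)$ as in $\partial^s(T)$.}
\end{equation}

\begin{definition}
A \textbf{growth diagram} of shape $\lambda$ is a family of partitions $D(a,b)$, indexed by the integers with $a\le b\le a+m$, such that $|D(a,b)|=b-a$ and $D(a,a+m)=\lambda$, and such that for $2\le b-a\le m$ we have a \textbf{square} of inclusions
$$D(a+1,b-1)\ \subset\ D(a,b-1),\ D(a+1,b)\ \subset\ D(a,b)$$
obeying the \textbf{local rule}: the two middle partitions are equal if and only if the two boxes of $D(a,b)/D(a+1,b-1)$ are adjacent.

The $a$-th \textbf{row} of $D$ is the chain $D(a,a)\subset\cdots\subset D(a,a+m)$. We regard it as the tableau $T_a$ with entries $a+1,\ldots,a+m$ in which the entries at most $b$ fill $D(a,b)$.
\end{definition}

\subsection{Basic facts}

The first fact is Fomin's description of jeu de taquin \cite{fomin}.

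\begin{fact}\label{fact:growth}
Every $T\in SYT(\lambda)$ is row $0$ of exactly one growth diagram $D_T$. Its row $T_a$ is $\partial^{-a}(T)$ with $a$ added to every entry. Moreover,
\begin{equation}\label{eq:shift}
D_{\partial(T)}(a,b)=D_T(a-1,b-1),\qquad D_{\epsilon(T)}(a,b)=D_T(-b,-a).
\end{equation}
\end{fact}

\begin{proof}
Define $T_a$ as in the statement, and let $D(a,b)$ be the shape of its entries at most $b$. The slide from $T_a$ to $T_{a+1}$ can be performed by erasing $a+1$ and then visiting $a+2,a+3,\ldots$ in order, moving each entry into the empty box if it is adjacent to it. When we visit $b$, the empty box is $D(a,b-1)/D(a+1,b-1)$, and $b$ is in $D(a,b)/D(a,b-1)$. We get $D(a+1,b)=D(a,b-1)$ exactly when $b$ moves. This is the local rule, so $D$ is a growth diagram.

Between the smallest and largest partitions of a square there is one partition if the two boxes are adjacent, and there are two otherwise. So the local rule determines each middle partition from the other three partitions. Thus any row determines the rows next to it, which gives uniqueness.

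The local rule is symmetric in the two middle partitions, so both right-hand sides in \eqref{eq:shift} are growth diagrams. Row $0$ of the first is $\partial(T)$. Row $0$ of the second is the chain $D_T(-s,0)$, $0\le s\le m$, which is $\epsilon(T)$ by \eqref{eq:evac}.
\end{proof}

Now let $\rho$ be a rectangle with $N$ boxes. For a partition $\mu\subseteq\rho$, let $\mu^\vee$ be the partition obtained by giving $\rho/\mu$ a half turn inside $\rho$. The second fact, Fact~\ref{fact:rect} below, is a symmetry of growth diagrams of shape $\rho$. Its proof uses a form of Greene's invariants \cite{greene}.

\begin{definition}
Let $U$ be an increasing filling of $\rho$, and let $I$ be an interval of integers all of which occur in $U$. A \textbf{route} is a weakly decreasing function $f:I\to\mathbb Z$. It \textbf{catches} $x\in I$ if $x$ lies in row $f(x)$ of $U$. Let $g_p(U,I)$ be the largest number of distinct entries that $p$ routes can catch together.
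\end{definition}

\begin{lemma}\label{lem:routes}
If $U'$ is obtained from $U$ by a step, then $g_p(U',I)=g_p(U,I)$.
\end{lemma}

\begin{proof}
Steps are reversible, so it is enough to prove $g_p(U',I)\ge g_p(U,I)$. Only the rows of the entries in $I$ matter, so we may assume that an entry $x\in I$ moves vertically. Giving $\rho$ a half turn and negating all entries takes routes to routes and exchanges north with south. So we may also assume that $x$ moves north, from row $j+1$ to row $j$.

If $y>x$ lies in row $j+1$, then $y$ is east of $x$ in $U$, so the entry $y'$ just above $y$ is east of $x$ in $U'$. Therefore
\begin{equation}\label{eq:above}
x<y'<y .
\end{equation}

Take routes $f_1,\ldots,f_p$ that are optimal for $U$. Sorting their values at each point of $I$ gives routes that catch the same entries, so assume $f_1\le\cdots\le f_p$. If none of them catches $x$ in $U$, or if one of them has the value $j$ at $x$, then they catch at least as many entries in $U'$.

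Otherwise let $q$ be the least index with $f_q(x)=j+1$, and put
$$J=\{y\in I : y\ge x,\ f_q(y)=j+1\}.$$
This is an interval beginning at $x$. No route takes the value $j$ on $J$: the routes before $f_q$ are already less than $j$ at $x$, and the others are at least $j+1$ on $J$. Lower $f_q$ to $j$ on $J$. It is still a route, and it catches $x$ in $U'$. Any other entry that it loses is some $y\in J$ in row $j+1$. In exchange it catches $y'$, which belongs to $J$ by \eqref{eq:above} and was not caught before. Different entries $y$ give different entries $y'$, so the total does not drop.
\end{proof}

\begin{fact}\label{fact:rect}
If $E$ is a growth diagram of shape $\rho$, then
$$E(b,a+N)=E(a,b)^\vee\qquad\text{for } a\le b\le a+N.$$
\end{fact}

\begin{proof}
Let $R_a$ and $R_b$ be rows $a$ and $b$ of $E$, and let $I=\{b+1,\ldots,a+N\}$. The entries in $I$ fill $\rho/E(a,b)$ in $R_a$, and they fill $E(b,a+N)$ in $R_b$. By Fact~\ref{fact:growth}, we pass from $R_a$ to $R_b$ by making steps and by erasing and inserting entries outside $I$. So $g_p(R_a,I)=g_p(R_b,I)$ for all $p$, by Lemma~\ref{lem:routes}.

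A route catches at most one entry in each column. Hence $p$ routes can do no better than the constant routes along the bottom $p$ rows of $R_a$, or along the top $p$ rows of $R_b$: in each column these catch either $p$ entries of $I$ or all of them. Thus $g_p(R_a,I)$ is the sum of the first $p$ parts of $E(a,b)^\vee$, and $g_p(R_b,I)$ is the sum of the first $p$ parts of $E(b,a+N)$. The two partitions are therefore equal.
\end{proof}

\section{The embedding of $SYT(sc_k)$ into $SYT(k^{k+1})$}\label{sec:embedding}

Fix $k\ge1$, and put $n=\binom{k+1}{2}$, $\rho=k^{k+1}$ and $N=2n$. The staircase $sc_k$ consists of the boxes $(i,j)$ with $i+j\le k+1$, and $sc_k^t=sc_k^\vee=sc_k$.

\begin{definition}[Pon and Wang \cite{pw}]
For $S\in SYT(sc_k)$, the tableau $\iota(S)\in SYT(\rho)$ is given by
$$\iota(S)[i,j]=\begin{cases} S[i,j] & \text{if } i+j\le k+1,\\ N+1-\epsilon(S)[k+2-i,\,k+1-j] & \text{if } i+j>k+1.\end{cases}$$
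\end{definition}

The map $\iota$ is injective, since $S$ is the upper half of $\iota(S)$.

\begin{example}
If $S=\young(124,36,5)$, then $\epsilon(S)=\young(135,24,6)$ and $\iota(S)=\young(124,367,59\eleven,8\ten\twelv)$.
\end{example}

By \eqref{eq:shift}, the entries $1,\ldots,s$ of $\epsilon(S)$ fill $D_S(-s,0)$. So the definition of $\iota$ says that
\begin{equation}\label{eq:iota}
D_{\iota(S)}(0,s)=D_S(0,s),\qquad D_{\iota(S)}(0,N-s)=D_S(-s,0)^\vee\qquad(0\le s\le n).
\end{equation}

Say that a growth diagram $E$ of shape $\rho$ \textbf{extends} a growth diagram $D$ of shape $sc_k$ if $E(a,b)=D(a,b)$ whenever $b-a\le n$.

\begin{lemma}\label{lem:unique}
If $E$ extends $D_S$, then $E=D_{\iota(S)}$.
\end{lemma}

\begin{proof}
For $0\le s\le n$ we have $E(0,s)=D_S(0,s)$, and Fact~\ref{fact:rect} gives
$$E(0,N-s)=E(-s,0)^\vee=D_S(-s,0)^\vee.$$
By \eqref{eq:iota}, row $0$ of $E$ is $\iota(S)$.
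\end{proof}

To construct an extension we use a mirror. For a partition $\mu\subseteq sc_k$ put $\widehat\mu=(\mu^t)^\vee$. In other words, $\widehat\mu$ is what remains of $\rho$ after removing the image of $\mu$ under the isometry
$$\gamma(i,j)=(k+2-j,\ k+1-i).$$
We have $\widehat{\emptyset}=\rho$ and $\widehat{sc_k}=sc_k$. If $\mu\subset\nu\subseteq sc_k$, then $\widehat\nu\subset\widehat\mu$ and $\widehat\mu/\widehat\nu=\gamma(\nu/\mu)$.

\begin{prop}\label{prop:mirror}
Let $D$ be a growth diagram of shape $sc_k$. Then
\begin{equation}\label{eq:mirror}
E(a,b)=\begin{cases} D(a,b) & \text{if } 0\le b-a\le n,\\[2pt] \widehat{D(b-n,a+n)} & \text{if } n\le b-a\le 2n\end{cases}
\end{equation}
is a growth diagram of shape $\rho$ that extends $D$.
\end{prop}

\begin{proof}
Both cases give $sc_k$ when $b-a=n$. Also $|E(a,b)|=b-a$ and $E(a,a+N)=\rho$. It remains to check the square whose largest partition is $E(a,b)$.

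If $b-a\le n$, it is a square of $D$.

If $b-a\ge n+2$, it is the image under $\mu\mapsto\widehat\mu$ of the square of $D$ whose largest partition is $D(b-n-1,a+n+1)$. The local rule holds because $\gamma$ preserves adjacency.

If $b-a=n+1$, both middle partitions are $sc_k$. The smallest partition is $\mu=D(a+1,a+n)$ and the largest is $\widehat\mu$. Now $\mu$ is $sc_k$ with one corner $(i,j)$ removed, so $\widehat\mu$ is $sc_k$ with the box $\gamma(i,j)$ added. Since $i+j=k+1$, we have $\gamma(i,j)=(i+1,j)$. The two boxes are adjacent, as the local rule requires.
\end{proof}

\begin{example}
For $k=2$ and $S=\young(12,3)$, rows $0$, $1$ and $2$ of $E$ are shown below. The partitions in bold form the mirror line $b-a=n$, and $D_S$ is the part on and to the left of it.
$$
\begin{array}{ccccccccc}
\emptyset&1&2&\mathbf{21}&22&221&222&&\\
&\emptyset&1&11&\mathbf{21}&211&221&222&\\
&&\emptyset&1&2&\mathbf{21}&22&221&222
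\end{array}
$$
\end{example}

The main result now follows.

\begin{theorem}[{Pon and Wang \cite[Theorems 3.6 and 3.7]{pw}}]\label{thm:main}
For every $S\in SYT(sc_k)$,
$$\iota\circ\partial(S)=\partial\circ\iota(S)\qquad\text{and}\qquad\iota\circ\epsilon(S)=\epsilon\circ\iota(S).$$
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:mirror} and Lemma~\ref{lem:unique}, $D_{\iota(S)}$ extends $D_S$. The two changes of index in \eqref{eq:shift} preserve $b-a$. Hence $D_{\partial(\iota(S))}$ extends $D_{\partial(S)}$, and $D_{\epsilon(\iota(S))}$ extends $D_{\epsilon(S)}$. Apply Lemma~\ref{lem:unique} to $\partial(S)$ and to $\epsilon(S)$.
\end{proof}

We have not used \eqref{eq:EG}, and it can now be read off.

\begin{corollary}[Edelman and Greene \cite{eg}]\label{cor:EG}
Every growth diagram $D$ of shape $sc_k$ satisfies $D(a+n,b+n)=D(a,b)^t$. Consequently $\partial^n(S)=S^t$ for all $S\in SYT(sc_k)$.
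\end{corollary}

\begin{proof}
The partition $E(b,a+2n)$ equals $(D(a+n,b+n)^t)^\vee$ by \eqref{eq:mirror}, and it equals $D(a,b)^\vee$ by Fact~\ref{fact:rect}. This proves the first claim. Taking $D=D_S$ and $a=-n$ gives the second.
\end{proof}

\section{Descent vector}\label{sec:descent}

Let $k\ge2$. The set $\Des(T)$ consists of those $i$ for which $i+1$ lies in a lower row of $T$ than $i$. The descent vectors of \cite{rhoades} and \cite{pw} are the indicator vectors of the following subsets of $\{1,\ldots,2n\}$.

\begin{definition}
For $R\in SYT(\rho)$, the set $\extDes(R)$ consists of $\Des(R)$, together with $2n$ if $1\in\Des(\partial(R))$.

For $S\in SYT(sc_k)$, the set $\extDes(S)$ contains exactly one of $i$ and $n+i$ for each $1\le i\le n$. For $i<n$ it contains $i$ if and only if $i\in\Des(S)$, and it contains $2n$ if and only if $1\in\Des(\partial(S))$.
\end{definition}

Pon and Wang prove the next theorem by comparing two sliding paths in an appendix. Here it holds because $D_S$ and $D_{\iota(S)}$ have the same partitions of size two.

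\begin{theorem}[{Pon and Wang \cite[Theorem 4.11]{pw}}]
For $S\in SYT(sc_k)$, both $\extDes(S)$ and $\extDes(\iota(S))$ equal
$$\{\,i : 1\le i\le 2n,\ D_S(i-1,i+1)\text{ is a single column}\,\}.$$
\end{theorem}

\begin{proof}
Call an integer $i$ vertical if $D_S(i-1,i+1)=D_{\iota(S)}(i-1,i+1)$ is a single column. For $1\le i<2n$ and $I=\{i,i+1\}$, we have $g_1(U,I)=1$ exactly when $i+1$ lies in a lower row of $U$ than $i$. By Lemma~\ref{lem:routes}, this number is the same for rows $0$ and $i-1$ of $D_{\iota(S)}$. So $i\in\Des(\iota(S))$ if and only if $i$ is vertical. For $i<n$ the same is then true of $\Des(S)$, because $S$ is the upper half of $\iota(S)$.

By \eqref{eq:shift}, each of the conditions $1\in\Des(\partial(S))$ and $1\in\Des(\partial(\iota(S)))$ says that $0$ is vertical. By Corollary~\ref{cor:EG}, exactly one of $i$ and $n+i$ is vertical for every $i$. In particular, $0$ is vertical if and only if $2n$ is. Both definitions therefore give the stated set.
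\end{proof}

By \eqref{eq:shift}, promotion acts on this set by $i\mapsto i+1$ and evacuation by $i\mapsto-i$, modulo $2n$.

\section{Some comments and questions}\label{sec:comments}

The contribution of this paper is the argument of Section~\ref{sec:embedding}, which we have not seen elsewhere. Its closest precursor is in \cite{pw}. Remark~3.3 there uses \eqref{eq:EG} to describe the lower half of $\iota(S)$ as a reflected dual evacuation, which is row $0$ of \eqref{eq:mirror}. Lemma~3.4 and Proposition~3.5 there play the role of our case $b-a=n+1$. We take the reflected description as the starting point, where it costs nothing, and let the rectangle show that it agrees with $\iota$. In a different setting, Grinberg and Roby \cite{gr} deduce the periodicity of birational rowmotion on a triangle from that on a square by doubling the triangle.

The results of Section~\ref{sec:prelim} are known, and their proofs are included to make the argument complete. Fact~\ref{fact:rect} is equivalent to the classical statement that evacuation of a rectangular tableau is a half turn followed by complementing the entries. For its formulation in terms of cylindrical growth diagrams, see Speyer \cite{speyer} and Levinson \cite[Lemma 3.4]{levinson}. Lemma~\ref{lem:routes} is the invariance of Greene's statistics under jeu de taquin. A direct proof of such invariance, avoiding Knuth relations, was given by van Leeuwen \cite{vl} for crystal operations on matrices.

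Lemma~\ref{lem:unique} also describes the image of $\iota$. It consists of the $R\in SYT(k^{k+1})$ such that $1,\ldots,n$ fill $sc_k$ in $\partial^a(R)$ for every $a$. Indeed, this condition says precisely that $D_R$ extends a growth diagram of shape $sc_k$. Can this description be combined with the theorem of Rhoades to count the staircase tableaux fixed by a given power of promotion?

\end{document}
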